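\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\h}[1]{\mathsf{H}(#1)}
\newcommand{\rh}[1]{\mathsf{RH}(#1)}
\newcommand{\lin}{\multimap}
\newcommand{\lino}[1]{\stackrel{#1}{\multimap}}
\newcommand{\rec}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\cond}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\suc}{\mathsf{s}}
\newcommand{\zero}{\mathsf{0}}

\title{Linear Higher-Order Recursion without Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

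\begin{document}
\maketitle

\begin{abstract}
Dal Lago classified six fragments of G\"odel's $\mathsf{T}$, obtained by
restricting contraction and, optionally, ramifying recursion. They capture
primitive recursive, elementary or polynomial time, and the corresponding
bounds hold for the normalization of every term. We give a short syntactic
proof of the whole classification. It counts how many times each symbol of a
term can still be copied, and it renames apart the high tiers of different
recursive calls. In the polynomial case, the resulting bound on the number of
steps has the optimal degree.
\end{abstract}

\section{Introduction}

Recursion at higher types can be tamed in two ways. Linearity forbids the
duplication of functions. Ramification~\cite{BC,Leivant} divides data into
tiers and requires the result of a recursion to lie below its argument.
Hofmann~\cite{Hofmann} and Bellantoni, Niggl and Schwichtenberg~\cite{BNS}
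characterized polynomial time by combining the two. Dal Lago~\cite{DL} then
determined what each constraint contributes. Linearity alone gives the
primitive recursive functions. Adding ramification gives elementary time if
trees may be duplicated, and polynomial time if only words may. His bounds
apply to open terms of any type. They depend only on the size of the term, its
recursion depth and the highest tier on which it recurses.

The proof in~\cite{DL} translates type derivations into interaction graphs and
equips these with a context semantics, made of trees labelled by stacks. It
shows that the semantics is preserved backwards along graph rewriting, and then
estimates the trees. For the primitive recursive case, Kuperberg, Pinault and
Pous~\cite{KPP} later characterized the definable functions by another route,
formalizing normalization of affine cyclic proofs in $\mathsf{RCA}_0$. We know
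of no second proof of the whole theorem.

In this paper we prove it by looking only at terms and their reduction steps.
Every symbol gets a \emph{multiplicity}, which says how many copies of it can
arise if recursion arguments have size at most $X$. One lemma says that
multiplicities do not increase, and we use it in two ways.
\begin{itemize}
\item Without ramification, we leave $X$ indeterminate. A polynomial in $X$
then decreases at each step, and this gives a primitive recursive bound.
\item With ramification, we bound $X$ one tier at a time. A recursive call is
a closed term whose type mentions only low tiers, so its high tiers can be
given fresh \emph{colours}. Constructors of different colours never end up in
the same datum, and it is enough to count those of one colour.
\end{itemize}
The elementary and the polynomial bounds come from the same count, which
controls the height of duplicable data and the size of all other data.

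Several ingredients are borrowed. Multiplicities, including their truncation at
evaluated arguments, adapt the measure of Aehlig and Schwichtenberg~\cite{AS}
for non-size-increasing computation; see also Lafont's weights~\cite{Lafont}
and the count of recursive redexes in~\cite{DL}. In~\cite{AS} a value for $X$
can be read off the initial term, whereas here finding it is the main problem.
The estimate for lexicographic descent is standard~\cite{FFSS}, and we include
its proof. Bounds of the form ``a sum plus a maximum'' go back to Bellantoni
and Cook~\cite{BC}. What we add is the recolouring argument, together with the
observation that these simple tools then suffice. Recolouring takes the place
of Dal Lago's lemma that a path of high tier cannot leave a box of low tier,
and it resembles the masking of private regions in effect systems~\cite{LG}.
No result of~\cite{DL} is assumed.

Sections~\ref{sect:syntax} and~\ref{sect:subsystems} recall the calculus and
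state the theorem. Section~\ref{sect:mult} introduces multiplicities, and
Section~\ref{sect:bounds} derives the three upper bounds.
Section~\ref{sect:embed} supplies the matching programs.

\section{Syntax}\label{sect:syntax}

We use the calculus of~\cite{DL}. Fix a finite family of free algebras, given
by disjoint, finite, nonempty sets of constructors. A \emph{word algebra} has
one nullary constructor, and all its other constructors are unary. The family
includes the word algebras $\U$ of numerals (constructors $\suc,\zero$) and
$\B$ of binary strings ($\mathsf{b}_0,\mathsf{b}_1,\varepsilon$), and the
algebra $\C$ of binary trees ($\mathsf{node},\mathsf{leaf}$). Let $K\geq 2$ be
the largest arity of a constructor. Terms and types are
\[
M::=x\mid c\mid MM\mid\lambda x.M\mid M\cond{M,\ldots,M}\mid M\rec{M,\ldots,M},
\qquad A::=\A^m\mid A\lin A .
\]
A \emph{conditional} $L\cond{\vec P}$ or a \emph{recursion} $L\rec{\vec P}$ has
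an \emph{argument} $L$, and one \emph{branch} $P_c$ for each constructor $c$ of
some algebra. The index $m\in\N$ is the \emph{tier} of the base type $\A^m$,
and $\lev(A)$ is the largest tier in $A$. We write $A\lino{r}B$ for
$A\lin\cdots\lin A\lin B$, with $r$ copies of $A$.

The size of a term is given by $|x|=|c|=1$, $|\lambda x.M|=|M|+1$ and
$|MN|=|M|+|N|$; a conditional or a recursion has size
$|L|+\sum_c(|P_c|+1)$. A \emph{datum} is a term $t=c\,t_1\cdots t_r$, where $r$
is the arity of $c$ and $t_1,\ldots,t_r$ are data of the same algebra. Its
\emph{height} is the number of constructors on a longest path from the root. A
datum of height $h$ has size at most $K^h$, and exactly $h$ in a word algebra.

In the following typing rules, $c$ ranges over the constructors of $\A$, its
arity is $r_c$, and contexts separated by commas are disjoint.
\begin{gather*}
\frac{}{x:A\vdash x:A}\qquad
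\frac{}{\vdash c:\A^m\lino{r_c}\A^m}\qquad
\frac{\Gamma\vdash M:B}{\Gamma,x:A\vdash M:B}\qquad
\frac{\Gamma,x:A,y:A\vdash M:B}{\Gamma,z:A\vdash M\{z/x,z/y\}:B}\\[1ex]
\frac{\Gamma,x:A\vdash M:B}{\Gamma\vdash\lambda x.M:A\lin B}\qquad
\frac{\Gamma\vdash M:A\lin B\quad\Delta\vdash N:A}{\Gamma,\Delta\vdash MN:B}\\[1ex]
\frac{\Gamma_c\vdash P_c:\A^m\lino{r_c}C\quad\Delta\vdash L:\A^m}
     {\vec\Gamma,\Delta\vdash L\cond{\vec P}:C}\qquad
\frac{\Gamma_c\vdash P_c:\A^m\lino{r_c}(C\lino{r_c}C)\quad\Delta\vdash L:\A^m}
     {\vec\Gamma,\Delta\vdash L\rec{\vec P}:C}
\end{gather*}
In the last rule, $m$ is the \emph{tier of the recursion}. For a derivation
$\pi$, let $R(\pi)$ be the largest number of recursion rules on a path of
$\pi$, and let $I(\pi)$ be the largest tier of a recursion in $\pi$, or $0$ if
there is none.

A \emph{value} $V$ is a variable, an abstraction, or a term built from
constructors by application alone. With $t=c\,t_1\cdots t_r$ a datum, the
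\emph{beta}, \emph{conditional} and \emph{recursive} steps are
\begin{align*}
(\lambda x.P)V&\to P\{V/x\},\\
t\cond{\vec P}&\to P_c\,t_1\cdots t_r,\\
t\rec{\vec P}&\to P_c\,t_1\cdots t_r\,(t_1\rec{\vec P})\cdots(t_r\rec{\vec P}).
\end{align*}
The \emph{argument} of the step is $V$ or $t$, and the terms $t_l\rec{\vec P}$
are its \emph{calls}. We write $M\leadsto N$ if $N$ results from firing any one
redex of $M$ that lies neither under a $\lambda$ nor in a branch.

\section{Subsystems}\label{sect:subsystems}

Let $\sA$ be the set of base types, and $\sW$ the set of base types of word
algebras. For $\sD\subseteq\sA$, the system $\h{\sD}$ allows contraction only
on types in $\sD$, and requires all types in the contexts $\Gamma_c$ of the
recursion rule to be in $\sD$. The ramified system $\rh{\sD}$ also requires
$m>\lev(C)$ in that rule.

A closed term of first-order type \emph{represents} a function if, applied to
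any input data, it reduces to the value of the function. We write
$\mathbf{FR}$ for the primitive recursive functions on numerals, and
$\mathbf{FE}$ and $\mathbf{FP}$ for the functions on binary strings computable
in elementary and in polynomial time. Here is the result to be proved.

\begin{theorem}[Dal Lago]\label{theo:main}
Let $\pi:\Gamma\vdash M:A$ and $M\leadsto^n N$. Then $n$ and $|N|$ are at most
$p(|M|)$, where $p$ is
\begin{itemize}
\item a primitive recursive function depending only on $R(\pi)$, if $\pi$ is in
$\h{\sA}$;
\item an elementary function depending only on $R(\pi)$ and $I(\pi)$, if $\pi$
is in $\rh{\sA}$;
\item a polynomial depending only on $R(\pi)$ and $I(\pi)$, if $\pi$ is in
$\rh{\sW}$.
\end{itemize}
Moreover, the representable functions are exactly the following:
\[
\begin{array}{c|ccc}
 &\sA&\sW&\emptyset\\\hline
\h{\cdot}&\mathbf{FR}&\mathbf{FR}&\mathbf{FR}\\
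\rh{\cdot}&\mathbf{FE}&\mathbf{FP}&\mathbf{FP}
\end{array}
\]
\end{theorem}

The three bounds imply that representable functions lie in the stated classes.
Indeed, applying a fixed term to input data changes neither $R$ nor $I$, and a
Turing machine can perform a step in time polynomial in the size of the term.
Since the systems grow with $\sD$, the converse inclusions need only be shown
for $\h{\emptyset}$, $\rh{\sA}$ and $\rh{\emptyset}$.

\section{Multiplicities}\label{sect:mult}

In this section and the next, we fix $\sD\subseteq\sA$, a derivation
$\pi:\Gamma\vdash M:A$ in $\h{\sD}$, and a reduction
\[
M=M_0\leadsto M_1\leadsto\cdots\leadsto M_n .
\]
We put $d=R(\pi)$ and $e=I(\pi)$.

Nothing is ever substituted for a free variable of $M$. We therefore regard
these variables as constants, called \emph{parameters}, which are values and
may have any type at each occurrence. With this convention \emph{every fired
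redex is closed}. A closed value of base type is a datum or a parameter.

The derivation labels each subterm of $M$ with a type. We need just two
properties of this labelling.
\begin{itemize}
\item[(T)] It is a correct simple typing: the labels fit together as in the
typing rules, and each bound variable has the type given by its binder. In a
ramified system, every recursion satisfies $m>\lev(C)$.
\item[(L)] A bound variable whose type is not in $\sD$ occurs at most once, and
is not free in any branch of a recursion.
\end{itemize}
Both hold for $M$ by inspection of the rules. Reduction carries the labels
along and preserves (T) as usual. It preserves (L) because everything it copies
or substitutes is closed.

We first record how fast terms can grow.

\begin{lemma}[Growth]\label{lemma:growth}
In every $M_j$, recursions are nested through their branches to depth at most
$d$. If $j<n$ and all data in $M_j$ have size at most $Y\geq1$, then
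$|M_{j+1}|\leq|M_j|+(K+1)|M|Y$.
\end{lemma}
\begin{proof}
A step changes the inside of an abstraction or a branch only by substituting a
closed value for a variable. In a branch of a recursion, (L) makes that value a
datum or a parameter. By induction on $j$, every $\lambda$ in $M_j$ therefore
binds at most $|M|$ occurrences, and the branches of every recursion in $M_j$
are those of a recursion in $M$, with data or parameters in place of some
variables. This gives the first claim. It also shows that
$b=\sum_c(|P_c|+1)\leq|M|Y$ for every recursion in $M_j$.

A recursive step with argument $t$ adds at most $|t|+Kb\leq(K+1)|M|Y$ to the
size. A beta step on a type in $\sD$ adds at most $|M|Y$. The other steps add
nothing.
\end{proof}

An \emph{operator} is an occurrence of one of the term formers $\lambda$,
$\cond{\cdot}$ and $\rec{\cdot}$. A \emph{node} is an operator or an occurrence
of a constructor, so a term $N$ has at most $|N|$ nodes. In a step
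$N\leadsto N'$, every node of $N'$ is a \emph{copy} of exactly one node of $N$,
as displayed by the reduction rules. A node outside the redex has itself as its
only copy, and the outermost operators of the calls count as copies of the
fired recursion operator.

Let $X\geq1$ be an integer. The \emph{factor} of a recursion $L\rec{\vec P}$ is
\[
\min(|L|,X)\ \text{ if $L$ is a datum},\qquad X\ \text{ otherwise}.
\]
The \emph{multiplicity} $\mu_X(v)$ of a node $v$ is the product of the factors
of all recursions that have $v$ as their operator or inside one of their
branches. In every $M_j$ we have $1\leq\mu_X(v)\leq X^d$.

Multiplicities anticipate the copying of branches, but not that of data. Call
the argument of a step \emph{shared} if the step is recursive, or is a beta
step on a type in $\sD$. A shared argument is a datum or a parameter.

\begin{lemma}[Copying]\label{lemma:copy}
Consider a step $N\leadsto N'$ whose argument, if the step is recursive, has
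size at most $X$. Let $v$ be a node of $N$ that is not in a shared argument.
Then the multiplicities of the copies of $v$ add up to at most $\mu_X(v)$. The
inequality is strict for the fired operator.
\end{lemma}
\begin{proof}
The factor of a recursion other than the fired one cannot grow: an argument
that is a datum stays the same, and any other argument already has the largest
factor $X$. This settles the nodes outside the redex. The redex lies in no
branch, so its context contributes no factor to the remaining nodes.
\begin{itemize}
\item In a beta step $(\lambda x.P)V\to P\{V/x\}$, the fired $\lambda$
disappears, and each node of $P$ has one copy. If $V$ is not shared, then by
(L) it is either erased or moved to a single position, which lies in no branch
of a recursion.
\item In a conditional step, the fired operator disappears. Every other node
has at most one copy, of the same multiplicity.
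\item In a recursive step on $t=c\,t_1\cdots t_r$, the fired operator has
multiplicity $|t|$, and its copies have total multiplicity
$\sum_l|t_l|=|t|-1$. If $v$ has multiplicity $\nu$ within a branch, then
$\mu_X(v)=|t|\nu$, and its copies have total multiplicity at most
$\nu+\sum_l|t_l|\nu=|t|\nu$.\qedhere
\end{itemize}
\end{proof}

The \emph{weight} $\wt_X(N)$ is the total multiplicity of the operators of $N$.
A shared argument contains no operator. So, under the hypothesis of
Lemma~\ref{lemma:copy},
\begin{equation}\label{eq:decrease}
\wt_X(N')<\wt_X(N).
\end{equation}
Since $\wt_X(M)\leq|M|X^d$, we obtain:

\begin{proposition}\label{prop:time}
If all recursive steps of the reduction have arguments of size at most $X$,
then $n\leq|M|X^d$.
\end{proposition}

\section{On the Length of Reductions}\label{sect:bounds}

We now prove the three bounds of Theorem~\ref{theo:main}.

\subsection{$\h{\sA}$ and Primitive Recursion}

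Every step satisfies~\eqref{eq:decrease} for all sufficiently large $X$. This
is a lexicographic descent, whose length is bounded in the usual way. Put
$F_0(x)=x^2$ and $F_{k+1}(x)=F_k^{x+1}(x)$, where the superscript denotes
iteration. Each $F_k$ is primitive recursive and monotone, and $F_k(x)\geq x$.

\begin{lemma}\label{lemma:lex}
Let $u_0>\cdots>u_{l-1}$ in the lexicographic order on $\N^k$, and let all
entries of each $u_j$ be at most $a^{2^j}$, for an integer $a\geq2$. Then
$a^{2^l}\leq F_k(a)$.
\end{lemma}
\begin{proof}
By induction on $k$. If $k=0$, then $l\leq1$. In dimension $k+1$, the sequence
splits into at most $a+1$ blocks on which the first entry is constant. For a
block $u_p,\ldots,u_{q-1}$, drop that entry and apply the induction hypothesis
with $a^{2^p}$ in place of $a$. This gives $a^{2^q}\leq F_k(a^{2^p})$. Chaining
these inequalities yields $a^{2^l}\leq F_k^{a+1}(a)$.
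\end{proof}

\begin{theorem}\label{theo:pr}
If $\pi$ is in $\h{\sA}$, then $n$ and $|M_n|$ are at most $F_{d+1}(a)$, where
$a=((K+2)|M|)^{d+1}$.
\end{theorem}
\begin{proof}
For $X\geq|M_j|$, the weight $\wt_X(M_j)$ is a polynomial in $X$ of degree at
most $d$. Its coefficients are natural numbers bounded by $|M_j|^{d+1}$. Let
$u_j\in\N^{d+1}$ list them, starting with that of $X^d$.
By~\eqref{eq:decrease} for large $X$, we have $u_0>\cdots>u_n$.
Lemma~\ref{lemma:growth} with $Y=|M_j|$ gives $|M_{j+1}|\leq(K+2)|M||M_j|$, and
hence $|M_j|^{d+1}\leq a^{j+1}\leq a^{2^j}$. By Lemma~\ref{lemma:lex},
$a^{2^{n+1}}\leq F_{d+1}(a)$, and the left-hand side exceeds both $n$ and
$|M_n|$.
\end{proof}

\subsection{$\rh{\sA}$ and Elementary Time}

Suppose now that $\pi$ is in $\rh{\sD}$. We want to bound the data of tier $i$,
given a bound on the recursion arguments of higher tier. The obstacle is a
recursion of tier at most $i$. Its branches may contain constructors of tier
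$i$, and we do not yet know how often they are copied. However, copies made for
different calls can never meet, and the types can be made to say so.

A \emph{sort} is a base type together with a \emph{colour}, taken from an
infinite set. It inherits its algebra, its tier and its membership in $\sD$
from the base type. We now label terms with types built from sorts, and read
(T) with sorts in place of base types. In particular, an occurrence of a
constructor has a type $\sigma\lino{r}\sigma$ for a single sort $\sigma$, which
we call its sort. So \emph{all constructors of a datum have the same sort}.
Reduction preserves such labellings just as before.

Give all base types in $M$ one colour, and carry the labels along the
reduction, with one addition.
\begin{quote}
\textbf{Recolouring.} After a recursive step of tier $m$, rename the sorts of
tier at least $m$ inside each call, injectively, to fresh sorts with the same
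base types. Use different fresh sorts for different calls.
\end{quote}
This preserves (T). A call is closed, so it stays well typed under a uniform
renaming of its sorts. Its own type $C$ is unchanged, because $\lev(C)<m$, so
it still fits into its context.

\begin{proposition}\label{prop:tier}
Let $\pi$ be in $\rh{\sD}$, and suppose that all recursive steps of tier
greater than $i$ have arguments of size at most $X\geq1$. Let $t$ be a datum of
tier at least $i$ in some $M_j$. If the type of $t$ is in $\sD$, then $t$ has
height at most $|M|X^d$. Otherwise, $t$ has size at most $|M|X^d$.
\end{proposition}
\begin{proof}
The hypothesis remains true when $i$ is increased, so it suffices to treat data
of tier exactly $i$. Call a datum \emph{settled} if its sort is in $\sD$. An
occurrence of a constructor is \emph{settled} if it lies in a settled datum,
and \emph{loose} otherwise. For a sort $\sigma$, put
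\[
\Phi_\sigma(N)=\ell_\sigma(N)+h_\sigma(N).
\]
Here $\ell_\sigma(N)$ is the total multiplicity of the loose constructors of
sort $\sigma$ in $N$, and $h_\sigma(N)$ is the greatest height of a settled
datum of sort $\sigma$ in $N$, or $0$ if there is none. Multiplicities are at
least $1$, so both conclusions follow from the invariant
\[
\Phi_\sigma(M_j)\leq|M|X^d\qquad\text{for every sort $\sigma$ of tier $i$.}
\]
It holds for $j=0$, since the two summands count disjoint sets of nodes of $M$,
and each node contributes at most $X^d$. Assume that it holds for $N=M_j$. Let
$N'=M_{j+1}$, and let $\sigma$ have tier $i$.

\emph{Case 1: $\sigma$ is created by this step.} Then it replaces a sort $\tau$
of tier $i$ in one call $t_l\rec{\vec P}$ of a redex
$(c\,t_1\cdots t_r)\rec{\vec P}$, and it occurs nowhere else. Neither the call
nor the redex lies in a branch or in a datum. Passing from the redex to the
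call only removes constructors and cannot raise a factor. So, reading the
middle terms with their old labels,
\[
\Phi_\sigma(N')=\Phi_\tau\bigl(t_l\rec{\vec P}\bigr)
\leq\Phi_\tau\bigl((c\,t_1\cdots t_r)\rec{\vec P}\bigr)\leq\Phi_\tau(N).
\]

\emph{Case 2: $\sigma$ is not created by this step.} Then every constructor of
sort $\sigma$ in $N'$ is a copy of one of sort $\sigma$ in $N$. We claim that,
for each loose constructor $v$ of sort $\sigma$ in $N$,
\begin{equation}\label{eq:loose}
\text{the copies of $v$ that have sort $\sigma$ have total multiplicity at most
$\mu_X(v)$.}
\end{equation}
If the step is recursive and of tier at most $i$, recolouring removes $\sigma$
from all the calls. Outside the calls $v$ has at most one copy, whose
multiplicity is no larger. For any other step, Lemma~\ref{lemma:copy} applies.
Its size hypothesis holds by assumption. Moreover $v$ is not in a shared
argument, because a shared datum either has tier greater than $i$ or is
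settled. This proves~\eqref{eq:loose}.

A settled constructor of $N$ is the root of a datum, and each of its copies is
the root of a copy of that datum. So it has only settled copies. Let $q$ be the
number of settled constructors of sort $\sigma$ in $N'$ that are copies of
loose ones. Summing~\eqref{eq:loose} over $v$ gives
\[
\ell_\sigma(N')+q\leq\ell_\sigma(N).
\]
A path from the root of a settled datum of sort $\sigma$ in $N'$ passes through
at most $q$ constructors before it either ends or enters a copy of a settled
datum of sort $\sigma$ in $N$. Hence
\[
h_\sigma(N')\leq h_\sigma(N)+q.
\]
Adding the two inequalities gives $\Phi_\sigma(N')\leq\Phi_\sigma(N)$.
\end{proof}

It remains to descend through the tiers.

\begin{theorem}\label{theo:elem}
Let $\pi$ be in $\rh{\sA}$. Put $X_{e+1}=1$ and $X_i=K^{|M|X_{i+1}^d}$ for
$i=e,\ldots,0$. Then $n\leq X_0$ and $|M_n|\leq(K+2)|M|X_0^2$.
\end{theorem}
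\begin{proof}
We show, for $i=e,\ldots,0$, that all data of tier at least $i$ in the
reduction have size at most $X_i$. Recursive steps of tier greater than $i$
have arguments of size at most $X_{i+1}$. For $i=e$ this is vacuous, since
copies of a recursion keep its tier, and for $i<e$ it is the induction
hypothesis. By Proposition~\ref{prop:tier}, data of tier at least $i$ have
height at most $|M|X_{i+1}^d$, and hence size at most $X_i$.

By ramification, every recursion has positive tier. So
Proposition~\ref{prop:time} gives $n\leq|M|X_1^d\leq X_0$. Finally,
Lemma~\ref{lemma:growth} gives $|M_n|\leq|M|+n(K+1)|M|X_0\leq(K+2)|M|X_0^2$.
\end{proof}

For fixed $d$ and $e$, these bounds are elementary in $|M|$.

\subsection{$\rh{\sW}$ and Polynomial Time}

The exponential above arose only in passing from height to size.

\begin{theorem}\label{theo:poly}
Let $\pi$ be in $\rh{\sW}$, and put $E=1+d+\cdots+d^e$. Then $n\leq|M|^E$ and
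$|M_n|\leq(K+2)|M|^{2E+1}$.
\end{theorem}
\begin{proof}
The height of a word is its size, so Proposition~\ref{prop:tier} now bounds the
size of a datum in both of its cases. The proof of Theorem~\ref{theo:elem}
therefore works with $X_i=|M|X_{i+1}^d$, and then $X_0=|M|^E$.
\end{proof}

Although Theorem~\ref{theo:main} does not need it, the degree $E$ is optimal
for all $d,e\geq1$. Let $S=\lambda z.\suc z$. With a free variable
$x:\U^{i+1}$, define terms of type $\U^i\lin\U^i$ by
\[
G_0=\lambda a.\underbrace{S(\cdots(S}_{k}\,a)\cdots),\qquad
G_{j+1}=x\rec{\lambda y.\lambda f.\lambda a.G_j(fa),\ \lambda a.a}.
\]
Then $\lambda x.G_d\,\zero$ maps $x$ to $kx^d$. Apply $e$ copies of this term
in succession to the numeral $k$, going down from tier $e$ to tier $0$. The
resulting term has size $O(k)$, and a derivation with $R=d$ and $I=e$. It
reduces to the numeral $k^E$, and each successor of that numeral is released by
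its own beta step on a copy of $S$.

\section{Representing the Complexity Classes}\label{sect:embed}

The converse inclusions are programming exercises. We follow the plan
of~\cite{DL}, using continuations in place of its tree encodings of tuples. In
this section there are no parameters.

It is enough to check that a program has the right meaning in the ordinary
set-theoretic interpretation. Indeed, reduction preserves meaning, it
terminates by Theorem~\ref{theo:pr}, and a closed normal term of base type is a
datum. For the last point, every closed, typed, normal term is a value, by
induction on the term. In an application, both parts are values and the left
one is not an abstraction, so both are built from constructors. A conditional
or a recursion would have a datum as its argument, and so would be a redex.

First, words can be copied without contraction.

\begin{lemma}\label{lemma:dup}
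Let $\A$ be a word algebra and $T=\A^{m_1}\lin\cdots\lin\A^{m_k}\lin B$. There
is a closed term $\mathbf{Copy}:\A^m\lin T\lin B$ such that
$\mathbf{Copy}\;t\;f$ means $f\,t\cdots t$. It is typable in $\h{\emptyset}$
for every $m$, and in $\rh{\emptyset}$ for $m>\lev(T)$.
\end{lemma}
\begin{proof}
Take $\lambda x.x\rec{\vec P}$, with result type $T\lin B$ and branches
\[
P_c=\begin{cases}
\lambda f.f\,c\cdots c&\text{if $c$ is nullary},\\
\lambda y.\lambda g.\lambda f.\,
g\bigl(\lambda x_1\ldots\lambda x_k.f(c\,x_1)\cdots(c\,x_k)\bigr)
&\text{if $c$ is unary}.
\end{cases}
\]
The branches are closed, and no variable is used twice. The meaning is as
stated, by induction on $t$.
\end{proof}

\begin{theorem}\label{theo:embedpr}
Every primitive recursive $f:\N^k\to\N$ is represented in $\h{\emptyset}$ by a
term $M_f:\U^0\lino{k}\U^0$.
\end{theorem}
\begin{proof}
Zero, successor and the projections are $\lambda\vec x.\zero$, $\suc$ and
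$\lambda\vec x.x_i$. The composition of $f$ with $g_1,\ldots,g_l$, and the
primitive recursion with base $f$ and step $g$, are
\[
\lambda\vec x.M_f(M_{g_1}\vec x)\cdots(M_{g_l}\vec x)
\qquad\text{and}\qquad
\lambda u.u\rec{\lambda y.\lambda z.\lambda\vec x.M_g\,y\,(z\,\vec x)\,\vec x,\ M_f}.
\]
The branches are closed, and only the variables $\vec x$, of type $\U^0$, are
repeated. For each of them, rename its occurrences apart and bind the new names
with $\mathbf{Copy}$, directly under $\lambda\vec x$.
\end{proof}

\begin{theorem}\label{theo:embedtime}
Every function in $\mathbf{FP}$ is represented in $\rh{\emptyset}$, and every
function in $\mathbf{FE}$ is represented in $\rh{\sA}$, by a term of type
$\B^l\lin\B^0$ for some $l$.
\end{theorem}
\begin{proof}
We first build a clock. For every $i$ we have the terms
\begin{align*}
\mathbf{Len}&=\lambda x.x\rec{\lambda y.\suc,\ \lambda y.\suc,\ \suc(\suc\,\zero)}
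 &&:\B^{i+1}\lin\U^i,\\
\mathbf{Odd}&=\lambda x.x\rec{\lambda y.\lambda f.\lambda a.\suc(\suc(fa)),\ \suc}
 &&:\U^{i+1}\lin\U^i\lin\U^i,\\
\mathbf{Square}&=\lambda x.x\rec{\mathbf{Odd},\ \zero}
 &&:\U^{i+1}\lin\U^i,\\
\mathbf{Tree}&=\lambda x.x\rec{\lambda y.\lambda z.\mathsf{node}\,z\,z,\ \mathsf{leaf}}
 &&:\U^{i+1}\lin\C^i,\\
\mathbf{Leaves}&=\lambda x.x\rec{\lambda y.\lambda y'.\lambda f.\lambda g.\lambda a.f(ga),\ \suc}\,\zero
 &&:\C^{i+1}\lin\U^i.
\end{align*}
The last two are taken from~\cite{DL}. The term $\mathbf{Tree}$ is in
$\rh{\sA}$, and the others are in $\rh{\emptyset}$. Here $\mathbf{Len}$ returns
the length of a string plus two. Since $\mathbf{Odd}\;x\;a$ means $a+2x+1$, the
term $\mathbf{Square}$ computes $x^2$. Also,
$\mathbf{Leaves}(\mathbf{Tree}\;x)$ means $2^x$. Following $\mathbf{Len}$ by
enough squarings, we get a term $\mathbf{Clock}:\B^m\lin\U^1$ of
$\rh{\emptyset}$, for some $m$, whose value exceeds a given polynomial in the
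input length. With exponentiations, we get such a term in $\rh{\sA}$ for a
given elementary bound.

As a machine model we use a finite control with several binary stacks, which
simulates a Turing machine with polynomial overhead. A configuration is a tuple
$\vec w=w_1,\ldots,w_k$ of strings. The stack $w_1$ holds the input at the
start and the output at the end, and $w_k$ is a fixed-length code of the state,
initially $q_0$. The transition function $\delta$ fixes halting configurations.
It is given by a finite decision tree. Each test pops a bit from some $w_j$ or
finds it empty, and each leaf pushes fixed strings onto $w_1,\ldots,w_k$.

Let $T=\B^0\lino{k}\B^0$. We translate each subtree of the decision tree into a
term of type $\B^0$ that uses each of the variables $f:T$ and $w_1,\ldots,w_k$
once. A leaf becomes $f\,Q_1\cdots Q_k$, where $Q_j$ is $w_j$ under the
constructors to be pushed. A test on $w_j$, whose subtrees have translations
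$D_0,D_1,D_\varepsilon$, becomes
\[
w_j\cond{\lambda w_j.\lambda\vec z.D_0,\ \ \lambda w_j.\lambda\vec z.D_1,\ \
(\lambda w_j.\lambda\vec z.D_\varepsilon)\,\varepsilon}\;\vec z,
\]
where $\vec z$ lists $f$ and the variables of $\vec w$ other than $w_j$. If $D$
translates the whole tree, then
$\mathbf{Step}=\lambda f.\lambda\vec w.D:T\lin T$ is in $\rh{\emptyset}$, and
it maps $f$ to $f\circ\delta$. The function computed by the machine is thus
represented by
\[
\lambda x.\,\mathbf{Copy}\;x\;\bigl(\lambda a.\lambda b.\,
(\mathbf{Clock}\;a)\rec{\lambda y.\mathbf{Step},\ \lambda\vec w.w_1}\;
b\;\varepsilon\cdots\varepsilon\;q_0\bigr),
\]
with $x:\B^{m+1}$, $a:\B^m$ and $b:\B^0$. The displayed recursion has closed
branches and tier $1>\lev(T)$, as required.
\end{proof}

Theorems~\ref{theo:pr}--\ref{theo:embedtime} together prove
Theorem~\ref{theo:main}.

\section{Conclusions}

Dal Lago's classification, with its bounds on arbitrary terms, follows from
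counting copies of symbols along a reduction. Linearity makes the count
nonincreasing. Ramification lets the high tiers of each call be counted
separately. The gap between elementary and polynomial time is the gap between
the height and the size of a duplicable datum. The argument relies on the weak
reduction of the calculus, under which every fired redex is closed; we have not
considered reduction under abstractions.

\end{document}
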